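# Exact hysteresis range of the roll to hexagon transition of a reaction diffusion system on the whole plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rolls and hexagons of the Gierer–Meinhardt model can be nonlinearly stable on the whole plane at the same value of the activator diffusivity. Near the curve of Turing points where the quadratic resonance vanishes, both ends of this bistable range are found exactly to leading order. The range differs from that of the classical three-mode theory and can be disjoint from it. The proof rests on a stability theorem, covering perturbations of every wave vector, for general two-species systems.

PACS numbers: 82.40.Ck, 47.54.-r, 87.10.-e

Competition between rolls and hexagons is common to convection, chemical reactors and models of morphogenesis. Sienkiewicz and Bhattacharyay [1] met it in simulations of the Gierer–Meinhardt (GM) model [2]. Rolls gave way to hexagons when the activator diffusivity was raised and returned only at a smaller value, with a jump in the mean activator concentration. Their stability argument did not account for this hysteresis.

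The classical explanation allows only perturbations periodic on a hexagonal lattice [3]. Judd and Silber [4] carried it out for general two-species systems, superlattices included, and Song, Yang and Sun [5] derived amplitude equations for a saturated GM model. Sideband instabilities of hexagons have been studied within formal amplitude equations [6,7]. In particular, Peña and Pérez-García [8] showed that quadratic gradient terms alter the stability diagram and shift the wave number.

Rigorous results are more limited. Stability of rolls on the plane is known for the Swift–Hohenberg equation [9,10]. For reaction diffusion rolls, Yang, Rademacher and Siero [11] treat long waves and, when the entire quadratic nonlinearity is small, lattice modes. Computer-assisted proofs treat periodic patterns of variational equations [12]. Melinand and Rodrigues [13] derive nonlinear stability of doubly periodic patterns from a spectral hypothesis, and point out that the small-amplitude literature does not supply that hypothesis. Here we prove the spectral stability and locate its limits. To our knowledge this is the first proof that hexagonal Turing patterns are stable on the whole plane, and hence the first proof of roll–hexagon bistability there.

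We consider, on $\mathbb R^2$ and with $\mu_B\ge\mu_A$,

$$
A_t=D_A\nabla^2A+\frac{\rho_AA^2}{(1+K_AA^2)B}-\mu_AA+\sigma_A,\qquad
B_t=D_B\nabla^2B+\rho_BA^2-\mu_BB. \tag{1}
$$

There is one positive homogeneous state $(A_*,B_*)$. Put

$$
s=\frac{K_AA_*^2}{1+K_AA_*^2},\quad p=1-\frac{\sigma_A}{\mu_AA_*},\quad d=\frac{D_A\mu_B}{D_B\mu_A},\quad j=2p(1-s)-1 .
$$

For $j>d$ define

$$
n=\frac{j+d}{2p},\quad \chi=\frac{j-d}{j+d},\quad b=2(1-s-n),\quad w=\frac{b^2}4-3s(1-s),
$$

$$
R=\frac1{\chi^2}\Big(1-\frac{2d}{pn^2}\Big),\qquad Q=\frac2\chi\Big(\frac d{pn^2}-\frac wn\Big). \tag{2}
$$

We shall see that $R$ is the distance from the Turing threshold and $Q$ the strength of the quadratic resonance. On the threshold $R=0$,

$$
d=\frac{pn^2}2,\quad \frac1p=b+\frac{n^2}2,\quad \chi=1-\frac n2,\quad Q=\frac{2+10s-12s^2-b-b^2}{n(2-n)}. \tag{3}
$$

Thus every saturation $0\le s<1/4$ has a *degenerate Turing point* $R=Q=0$. It is given by (3), by $n=1-s-b/2$, and by the root $b\in[1,3/2)$ of $b^2+b=2+10s-12s^2$. There we set

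$$
\delta=\frac{b-1}2,\qquad \gamma=\frac{3n}2+\frac{12s(1-s)(1-2s)}n. \tag{4}
$$

Near this point $(R,Q)$ can replace $(d,p)$ as coordinates. The rest of the paper gives the results, then the stability analysis that proves them, and finally a discussion.

By *rolls* we mean nonconstant even steady states that depend periodically on one coordinate. By *hexagons* we mean nonconstant steady states with the full symmetry of a hexagonal lattice. A family of patterns is *small* if its amplitude tends to zero and its wave number to the Turing wave number. A pattern is *unstable* if its linearization on $L^2(\mathbb R^2)$ has spectrum with positive real part. It is *stable* if every perturbation $Z$ that is initially small enough in $W^{3,1}(\mathbb R^2)$ obeys

$$
\sup|Z(\cdot,t)|\le C(1+t)^{-1}\|Z(\cdot,0)\|_{W^{3,1}}. \tag{5}
$$

The constants here may depend on the pattern.

**Theorem 1.** *Let the parameters of (1) approach a degenerate Turing point, with $Q\ne0$ of fixed sign and $R/Q^2\to\mu>0$. Define*

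$$
\mu_H=\max_{x\in\mathbb R}\frac{4\gamma+b+2\delta^2-x^2}{[\gamma+b-2\delta^2-(1+2b)x+2x^2]^2},
$$

$$
\mu_R=\frac{\gamma}{(\gamma-\delta^2)^2}\quad(Q<0),\qquad
\mu_R=\min_{-\sqrt{\gamma/2}\le x\le0}\frac{\gamma+x^2}{(\gamma-\delta^2-x^2-bx)^2}\quad(Q>0).
$$

*Then $\mu_H>4\mu_R$, and the following hold sufficiently close to the limit.*

*(i) If $\mu>\mu_R$, stable small rolls exist. If $\mu<\mu_R$, all small rolls are unstable.*

*(ii) If $\mu<\mu_H$, stable small hexagons exist. If $\mu>\mu_H$, all small hexagons are unstable.*

*(iii) If $\gamma/(\gamma-\delta^2)^2<\mu<\mu_H$, the stable patterns can be chosen so that the mean of $A$ is larger for the hexagons, by an amount of order $Q^2$.*

Let $D_T$ be the Turing value of $D_A$. Since $\partial_dR=-1/(\chi d)$ on the threshold, the bistable range is, up to $o(Q^2)$,

$$
1-\chi\mu_HQ^2<D_A/D_T<1-\chi\mu_RQ^2 . \tag{6}
$$

Stable rolls are lost at its upper end and stable hexagons at its lower end, which is the order observed in [1].

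Theorem 1 will follow from a result on any two-species system $U_t=D\nabla^2U+F(U)$, with $D$ positive diagonal and $F$ analytic in $U$ and the parameters. Let $J=F'(U_*)$ at an equilibrium $U_*$. At a Turing point, $\operatorname{tr}J<0$ and $D^{-1}J$ has a double eigenvalue $k_c^2>0$. The trace condition makes this a Jordan block.

For nearby parameters put $k_0^2=\frac12\operatorname{tr}D^{-1}J$ and measure length in units of $1/k_0$. The matrix $N=k_0^{-2}D^{-1}J-1$ is traceless, so $N^2$ is a scalar $R$. Choose $e'$ with $e=-Ne'\neq0$ at the Turing point, and write $U=U_*+ue+ve'$. With $M=1+\nabla^2$ the system becomes, exactly,

$$
T\,\partial_t\binom uv=M\binom uv-\binom{v+f}{Ru+g}. \tag{7}
$$

Here $T$ represents $k_0^{-2}D^{-1}$ in the basis $(e,e')$, and $f,g$ vanish to second order. Only four of their Taylor coefficients will matter:

$$
f=\tfrac a2u^2+\cdots,\qquad g=\tfrac Q2u^2+buv-\tfrac\gamma3u^3+\cdots .
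$$

At the Turing point $\operatorname{tr}(J-k_c^2D)=T_{21}/\det T$, so $\tau=-T_{21}$ is positive.

Let the parameters approach a Turing point with $Q=0$ and $\gamma>0$, in such a way that $\epsilon=|Q|>0$, $q=\operatorname{sgn}Q$ is fixed and $R/\epsilon^2\to\mu$. From now on $a,b,\gamma$ denote limiting values, and $\delta=(b-a)/2$.

Let $\mathcal K$ be $\{\pm(1,0)\}$ for rolls, and $\{\pm k_1,\pm k_2,\pm k_3\}$ for hexagons, where the $k_i$ are unit vectors with zero sum. Let $\mathcal L$ be the lattice generated by $\mathcal K$, and put $S=\sum_{k\in\mathcal K}e^{i\kappa k\cdot\mathbf r}$. A family of patterns of wave number $\kappa$ has *type* $(H,x)$, with $H\ne0$, if

$$
u=\epsilon HS+o(\epsilon),\qquad v=O(\epsilon^2),\qquad \kappa^2=1-\epsilon xH+o(\epsilon).
$$

For rolls a translation makes $H>0$. Put $\theta=q/H$. For hexagons put also

$$
\Theta=\theta+(a+2b)x-ab,\quad m_1=10\gamma+3ab-\Theta,\quad m_2=2(\Theta-\gamma),\quad m_3=3(\Theta+ab),
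$$

and, for a weight $\omega>0$,

$$
c_0=\omega(x+\delta)+\frac{x-\delta}\omega,\quad c_1=\frac32\Big(\omega b+\frac a\omega\Big),\quad c_2=\frac32\Big(\omega a+\frac b\omega\Big),
$$

$$
\Gamma_1=m_1-(c_1-c_0)^2,\qquad \Gamma_2=m_2-c_0^2,\qquad \Gamma_3=m_3-c_2^2 .
$$

**Theorem 2.** *The following hold sufficiently close to the limit.*

*(a) Rolls of type $(H,x)$ exist when $\mu=H^2(\gamma+x^2)$. They are stable if*

$$
x<0,\qquad 2x^2<\gamma,\qquad x^2+|\theta+bx|<\gamma-\delta^2, \tag{8}
$$

*and unstable if any of these inequalities is strictly reversed.*

*(b) Hexagons of type $(H,x)$ exist when $\mu=H^2(5\gamma+x^2+ab-\Theta)$ and $m_1\ne0$. They are unstable if $m_2<4(x^2-\delta^2)$. They are stable if, for some $\omega$,*

$$
\Theta>x^2+ab,\qquad \Gamma_1>6\ell,\qquad \Gamma_2>0,\qquad \Gamma_3>-\tfrac89\ell \tag{9}
$$

*with $\ell=0$. If $1\le c_0\le2$ and $3\le c_1\le c_2$, any $\ell\in[0,1]$ may be used.*

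For $x^2>\delta^2$, the weight $\omega^2=(x-\delta)/(x+\delta)$ gives $c_0^2=4(x^2-\delta^2)$, so the condition $\Gamma_2>0$ is sharp. If $\gamma>\delta^2$, the choice $\omega=1$, $x=(a+b)/2$, $\ell=0$ reduces (9) to $\gamma<\Theta-2x^2<10\gamma-3\delta^2$. Every such system therefore has stable hexagons for suitable $\mu$.

We begin the proof by constructing the patterns. Replace $(u,v)$ by $(\epsilon u,\epsilon^2v)$, call the new pair $W$, and use the time $\epsilon^2t/\tau$. Then (7) reads

$$
T_\epsilon W_t=\epsilon^{-1}MW-G_\epsilon(W),\qquad
T_\epsilon=\frac1\tau\begin{pmatrix}\epsilon T_{11}&\epsilon^2T_{12}\\-\tau&\epsilon T_{22}\end{pmatrix}. \tag{10}
$$

The function $G_\epsilon$ converges locally, with its derivatives, to

$$
G_0=\big(v+\tfrac a2u^2,\ \ \mu u+\tfrac q2u^2+buv-\tfrac\gamma3u^3\big).
$$

Work in the Sobolev space $W^{2,2}$ of symmetric periodic functions. Write $W=(H,V)S+W^\perp$ and $x_0=(1-\kappa^2)/\epsilon$. Off the modes $\mathcal K$ the steady equation is $W^\perp=\epsilon M^{-1}G_\epsilon(W)^\perp$, so $W^\perp=O(\epsilon)$. The coefficients of $S$ in $S^2$ and $S^3$ are $0,3$ for rolls and $2,15$ for hexagons. The remaining equations therefore tend to

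$$
\begin{aligned}
&V=x_0H, && H[\mu-\gamma H^2-x_0^2]=0 &&\text{(rolls)},\\
&V=x_0H-aH^2, && H[\mu+qH-5\gamma H^2-(x_0-aH)(x_0-2bH)]=0 &&\text{(hexagons)}.
\end{aligned} \tag{11}
$$

With $x_0=xH$ these are the relations in Theorem 2. The $H$-derivatives of the brackets are $-2\gamma H$ and $-m_1H$, so the implicit function theorem gives existence. Conversely, a family with $W$ and $x_0$ bounded converges along a subsequence to a solution of (11).

We next perturb with a Bloch wave $\Phi=(\phi,\psi)=\sum_{k\in\mathcal L}\Phi_ke^{i\kappa(k+\xi)\cdot\mathbf r}$ of growth rate $\Lambda$. Here $\xi$ lies in the Brillouin zone $\Omega$, which for rolls is a strip. The eigenvalue problem on $\ell^2(\mathcal L)$ is

$$
\big(\epsilon^{-1}M_\xi-G_\epsilon'(W)-\Lambda T_\epsilon\big)\Phi=0,\qquad
\epsilon^{-1}M_\xi=\operatorname{diag}(HX_k),\quad X_k=\frac{1-\kappa^2|k+\xi|^2}{\epsilon H}. \tag{12}
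$$

Any sequence $(\epsilon,\xi)$ with $\epsilon\to0$ has a subsequence along which $X_k$ converges for $k$ in a finite set $I$, and $|X_k|\to\infty$ uniformly off $I$. Let $X$ be the diagonal matrix of the limits. Let $C_1,C_2$ be the compressions to $I$ of multiplication by $S,S^2$. Define the *limit matrix*

$$
\mathcal M=\frac\mu{H^2}+\Big(\theta+\frac{bV}{H^2}\Big)C_1-\gamma C_2-(X-bC_1)(X-aC_1). \tag{13}
$$

**Lemma 1.** *Along such a subsequence, eigenvalues of (12) with $\operatorname{Re}\Lambda\ge0$ stay bounded, and their limit points are eigenvalues of $H^2\mathcal M$. Every eigenvalue of $H^2\mathcal M$ is a limit of eigenvalues of (12).*

*Proof.* The unscaled growth rate is $\lambda=\epsilon^2\Lambda/\tau$. For each $\lambda_0>0$, the inverse of $\lambda-J+k^2D$ is bounded uniformly for real $k$, $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\lambda_0$ and parameters near the limit. The pattern perturbs this operator by $O(\epsilon)$. Hence $\lambda\to0$.

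Suppose $\rho=|\Lambda|^{1/2}\to\infty$. We have just shown $\epsilon\rho\to0$. Replace $\psi$ by $\rho\psi$ and divide the rows of (12) by $\rho$ and $\rho^2$. Up to an error of norm $o(1)$, the operator becomes the multiplier

$$
\begin{pmatrix}y&-1\\ \Lambda/|\Lambda|&y\end{pmatrix},\qquad y=HX_k/\rho\in\mathbb R .
$$

Its determinant has modulus at least $(1+y^4)^{1/2}$, so its inverse is uniformly bounded. This contradiction shows that $\Lambda$ is bounded.

The compact operator $K=(\epsilon^{-1}M_\xi-i)^{-1}$ converges in norm to $(HX-i)^{-1}$ on $I$, extended by zero. Eigenvalues are the points where $1+K(i-G_\epsilon'-\Lambda T_\epsilon)$ is not invertible. This operator converges in norm, locally uniformly in $\Lambda$. The kernel of its limit consists of the vectors supported on $I$ with

$$
\psi=H(X-aC_1)\phi,\qquad \Lambda\phi=H^2\mathcal M\phi .
$$

Invertibility is an open condition, which proves the first claim. If a small disc around an eigenvalue of $H^2\mathcal M$ contained no eigenvalue of (12) along a subsequence, the maximum principle would bound the inverses at its centre. The limit would then be invertible there, which is false. ∎

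Few limit matrices occur. Let $\xi\to\xi_*$. The points $k+\xi_*$, $k\in I$, lie on the unit circle. For rolls, a nonempty $I$ is therefore a single point, two points at distance one, or $\mathcal K$ with $\xi_*=0$. In the last case

$$
X=\operatorname{diag}(x-\zeta+y,\ x-\zeta-y),\qquad y=-2\eta_1/H,\quad \zeta=\eta_2^2/H,
$$

where $\eta$ is the limit of $(\xi_1/\epsilon,\xi_2/\sqrt\epsilon)$.

For hexagons, every nonzero lattice vector of length at most two is a difference of elements of $\mathcal K$. A chord of a circle is determined by its vector up to inversion. So if $I$ has two points, then $\xi_*=0$ and $I\subset\mathcal K$, where

$$
X_k=x-\kappa^2(2k\cdot\xi+|\xi|^2)/(\epsilon H)+o(1).
$$

If $|\xi|/\epsilon\to\infty$, bounded $X_k$ requires $k\cdot\xi/|\xi|\to0$, so $I$ is an antipodal pair. Otherwise $\xi/\epsilon\to\eta$, $I=\mathcal K$ and $X_{\pm k_i}=x\pm Y_i$, where $Y_i=-2k_i\cdot\eta/H$. Note that $\sum Y_i=0$.

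The translation modes need separate care. Take $I=\mathcal K$. At $\eta=0$ the matrix $\mathcal M$ is symmetric and vanishes on the space $\mathcal N$ spanned by the derivatives of $S$. If this is its whole kernel, let $\mathcal D(\eta)$ be the quadratic part in $\eta$ of the Schur complement of $-\mathcal M$ on $\mathcal N$. This is the phase diffusion matrix.

**Lemma 2.** *Suppose that for $I=\mathcal K$, $\eta=0$ the matrix $\mathcal M$ is negative definite on $\mathcal N^\perp$, that all other limit matrices have spectrum in $\operatorname{Re}\Lambda<0$, and that $\mathcal D(\eta)$ is symmetric and positive definite for $\eta\neq0$. Then the pattern is stable.*

*Proof.* By Lemma 1, eigenvalues with $\operatorname{Re}\Lambda\ge0$ can occur only with $(\Lambda,\eta)\to0$, where $\eta$ now denotes the scaled Bloch vector itself. There we use a Lyapunov–Schmidt reduction, as in [9]. Eliminate from (12) the modes outside $\mathcal K$, then $\psi$, then the part of $\phi$ in $\mathcal N^\perp$. This leaves a matrix $E_\epsilon(\Lambda,\eta)$ on $\mathcal N$. It is holomorphic in a fixed neighbourhood of the origin and converges uniformly to the Schur complement of $\Lambda-H^2\mathcal M$.

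Translation invariance gives $E_\epsilon(0,0)=0$. The inversion $\mathbf r\to-\mathbf r$ reverses $\eta$ and acts as $-1$ on $\mathcal N$, so $E_\epsilon$ is even in $\eta$. By Cauchy's estimates,

$$
E_\epsilon=\Lambda+H^2\mathcal D(\eta)+o(|\Lambda|+|\eta|^2)\qquad\text{as }(\epsilon,\Lambda,\eta)\to0 .
$$

Now fix the parameters close to the limit. Let $\bar U$ be the pattern, $L$ the unscaled linearization and $L_\xi$ its Bloch operators. We have shown that the only eigenvalue in the closed right half plane is zero, at $\xi=0$. It is semisimple and its eigenfunctions are the derivatives of $\bar U$, which are odd. The eigenvalues issuing from it satisfy $\operatorname{Re}\lambda\le-c|\xi|^2$.

The passage to (5) follows the Bloch wave method of Schneider and Uecker [10]; see [13] for finer results. We include it because inversion symmetry makes it short. Put $\tilde Z(\xi)=(\hat Z(\kappa(k+\xi)))_{k\in\mathcal L}$ and

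$$
\|Z\|_1=\int_\Omega\|\tilde Z(\xi)\|_{\ell^1}\,d\xi,\qquad \|Z\|_*=\|Z\|_1+\sup_\xi\|\tilde Z(\xi)\|_{\ell^1}.
$$

Then $\sup|Z|\le C\|Z\|_1$ and $\|Z\|_*\le C\|Z\|_{W^{3,1}}$. In either norm, $\|Z_1Z_2\|\le C\|Z_1\|_1\|Z_2\|$.

Each $L_\xi$ has compact resolvent and generates an analytic semigroup on $\ell^1$. For $|\xi|\ge\xi_0>0$ these decay exponentially and uniformly, by compactness for bounded $\xi$ and by diffusion for large $\xi$. Take $\xi_0$ small, and for $|\xi|\le\xi_0$ let $\Pi_\xi=\Pi_0+O(|\xi|)$ be the critical spectral projection.

The projection $\Pi_0$ annihilates even functions. The derivative of $L_\xi\Pi_\xi$ at zero is $\Pi_0(\partial_\xi L_\xi)\Pi_0$, which vanishes by parity. Thus $L_\xi/|\xi|^2$ is bounded on the finite-dimensional range of $\Pi_\xi$, with spectrum in $\operatorname{Re}\lambda\le-c$. After decreasing $c$, we get $\|e^{tL_\xi}\Pi_\xi\|\le Ce^{-c|\xi|^2t}$. Integration over $\xi$ shows that $e^{tL}$ is uniformly bounded in both norms and

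$$
\|e^{tL}Z\|_1\le C(1+t)^{-1}\|Z\|_* .
$$

Let $\Pi$ act as $\Pi_0$ for $|\xi|\le\xi_0$ and as zero otherwise. Since $\Pi_\xi-\Pi_0=O(|\xi|)$, all these bounds gain a factor $(1+t)^{-1/2}$ when $1-\Pi$ is placed on either side of $e^{tL}$.

Split the nonlinearity as $F_1+F_2$, with $F_1=\frac12F''(\bar U)[\Pi Z,\Pi Z]$. Its expansion converges in our norms because $\bar U-U_*$ has small Fourier coefficients in $\ell^1$. The term $F_1$ is a sum of even periodic functions times functions with Fourier support in $|\xi|\le2\xi_0$. Hence $\Pi F_1=0$. Put

$$
\mathcal E=\sup_{t\ge0}\big[\|Z\|_*+(1+t)\|Z\|_1+(1+t)^{1/4}\|(1-\Pi)Z\|_*\big].
$$

For small $\mathcal E$,

$$
\|F_1\|_*\le\frac{C\mathcal E^2}{1+t},\qquad \|F_2\|_*\le\frac{C\mathcal E^2}{(1+t)^{5/4}},\qquad \|F_1+F_2\|_1\le\frac{C\mathcal E^2}{(1+t)^2}.
$$

Insert these in Duhamel's formula, using

$$
\int_0^t(1+t-t')^{-1/2}(1+t')^{-1}dt'\le C(1+t)^{-1/4}.
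$$

For $\|Z\|_1$, use the first two bounds on $[0,t/2]$ and the third on $[t/2,t]$. The Duhamel map then has $\mathcal E$-norm at most $C\|Z(0)\|_*+C\mathcal E^2$. The same estimates for differences make it a contraction on a small ball, which proves (5). ∎

It remains to examine the limit matrices, and we start with rolls. Let $\sigma$ exchange two modes. A single point gives $\mathcal M=x^2-\gamma-X^2$, which is negative under (8). Two points at distance one have $C_1=\sigma$ and $C_2=2$. The symmetric part of $\mathcal M$ is then

$$
x^2-\gamma+\delta^2+(\theta+bx)\sigma-\big(X-\tfrac{a+b}2\sigma\big)^2 .
$$

So all eigenvalues have real part at most $x^2-\gamma+\delta^2+|\theta+bx|$. This value is an eigenvalue for one of the choices $X=\pm(a+b)/2$, and both are realized with $\xi_1=1/2$. This gives the third condition in (8).

For $I=\mathcal K$ we have $C_1=0$ and $C_2=2+\sigma$. With $x'=x-\zeta$, the larger eigenvalue is

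$$
x^2-\gamma-x'^2-y^2+\sqrt{\gamma^2+4x'^2y^2}. \tag{14}
$$

Expansion gives $\mathcal D=-2x\zeta+(1-2x^2/\gamma)y^2$, so reversing either of the first two conditions causes instability.

Suppose both hold. If $2x'^2\le\gamma$, the root is at most $\gamma+2x'^2y^2/\gamma$, and (14) is negative unless $\zeta=y=0$. If $2x'^2>\gamma$, the root is at most $x'^2+y^2+\gamma^2/(4x'^2)$, and (14) is below $x^2-\gamma/2<0$. Lemmas 1 and 2 now give part (a).

For hexagons, a single point or an antipodal pair has $C_1=0$ and $C_2\ge5$. Then $\mathcal M\le x^2+ab-\Theta<0$.

For $I=\mathcal K$ write $\phi_{\pm k_i}=z_i\pm\varphi_i$. Put $Y=\operatorname{diag}(Y_i)$, let $P$ be the orthogonal projection on $(1,1,1)$, and let $P'=1-P$. On $z$ we have $C_1=3P-1$ and $C_2=3+12P$. On $\varphi$ we have $C_1=1-3P$ and $C_2=5$. Hence

$$
-\mathcal M=\begin{pmatrix}m_1P+m_2P'+Y^2&2(x+\delta)Y-3bPY+3aYP\\[2pt] 2(x-\delta)Y+3bPY-3aYP&m_3P+Y^2\end{pmatrix}. \tag{15}
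$$

For $Y=y\operatorname{diag}(-2,1,1)$, the vectors with $z$ and $\varphi$ proportional to $(0,1,-1)$ form an invariant plane. The determinant there is $y^2[m_2+y^2-4(x^2-\delta^2)]$. It is negative for small $y\neq0$ if $m_2<4(x^2-\delta^2)$, which proves the instability claim. This is the transverse phase instability of the formal theory [6,7].

Now assume (9). Conjugate (15) by $\operatorname{diag}(\omega,1)$ and complete squares. The quadratic form of the resulting real matrix is

$$
|\alpha|^2+|\beta|^2+\Gamma_1|Pz|^2+\Gamma_2|P'z|^2+\Gamma_3|P\varphi|^2, \tag{16}
$$

where

$$
\alpha=Y\varphi+c_0z-c_1Pz,\qquad \beta=Yz+c_2P\varphi .
$$

To allow $\ell>0$ we need an inequality that uses the resonance $\sum Y_i=0$.

**Lemma 3.** *If $1\le c_0\le2$ and $3\le c_1\le c_2$, then $|\alpha|^2+|\beta|^2+6|Pz|^2\ge\frac89|P\varphi|^2$ for all real $z,\varphi$.*

*Proof.* Suppose not, and normalize $P\varphi=(1,1,1)/\sqrt3$. Then $\beta_i=Y_iz_i+c_2/\sqrt3$ and $|\beta|<1$. Multiply this identity by the other two components of $z$ and sum over $i$. The terms in $Y$ cancel. Since

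$$
2\sum_{i<l}z_iz_l=3|Pz|^2-|z|^2,\qquad \sum_{i<l}z_i^2z_l^2\le\tfrac13|z|^4,
$$

the Cauchy–Schwarz inequality gives $c_2(|z|^2-3|Pz|^2)\le2|\beta||z|^2$. Therefore

$$
\big(1-\tfrac23|\beta|\big)|z|^2\le3|Pz|^2\le\tfrac12\big(\tfrac89-|\beta|^2\big)\le\tfrac12\big(1-\tfrac23|\beta|\big),
$$

and $|z|^2\le1/2$.

Next, $\varphi_i(c_2/\sqrt3-\beta_i)=-z_iY_i\varphi_i$ and $\sum|\varphi_i|\ge\sqrt3$. Also $\|c_0-c_1P\|\le c_2-1$. Thus

$$
c_2-\sqrt3|\beta|\le|z||Y\varphi|\le|\alpha|/\sqrt2+(c_2-1)/2 .
$$

This gives $2\le\sqrt3|\beta|+|\alpha|/\sqrt2\le\sqrt{28}/3$, which is false. ∎

Under (9) the form (16) is thus nonnegative, and it vanishes only if $z=0$, $P\varphi=0$ and $Y\varphi=0$. If $Y\ne0$, at least two $Y_i$ are nonzero, so $\varphi=0$ and the spectrum of $\mathcal M$ lies in the open left half plane. If $Y=0$, we get $m_1,m_2,m_3>0$, and the kernel is $\mathcal N=\{z=0,\ P\varphi=0\}$.

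Finally, the Schur complement of (15) gives a symmetric $\mathcal D$ with

$$
\langle\varphi,\mathcal D\varphi\rangle=\Big[1-\frac{4(x^2-\delta^2)}{m_2}\Big]|P'Y\varphi|^2+\Big[1-\frac{(2x-a-2b)(2x-2a-b)}{m_1}\Big]|PY\varphi|^2 .
$$

The inequality $4y_1y_2\le(\omega y_1+y_2/\omega)^2$ bounds the two numerators by $c_0^2$ and $(c_1-c_0)^2$. Both brackets are therefore positive. Lemma 2 applies, and Theorem 2 is proved.

We now return to the GM model. In the variables $\tilde A=A/A_*-1$ and $\tilde B=B/B_*-1$,

$$
D^{-1}F=\frac{\mu_B}{D_B}\Big(\frac{j\tilde A-p\tilde B+p\mathcal H}d,\ \ 2\tilde A-\tilde B+\tilde A^2\Big).
$$

Here $\mathcal H$ is the nonlinear part of

$$
\frac{(1+\tilde A)^2}{[1+s(2\tilde A+\tilde A^2)](1+\tilde B)}
=\frac{1+(1-s)[2\tilde A+(1-4s)\tilde A^2-4s(1-2s)\tilde A^3+\cdots]}{1+\tilde B}.
$$

Hence

$$
k_0^2=\frac{\mu_B}{D_B}\frac{\chi pn}d,\qquad N=\frac1\chi\begin{pmatrix}1&-1/n\\2d/(pn)&-1\end{pmatrix},
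$$

and $N^2$ is the $R$ of (2). Take $e'=(0,-\chi^2n)$, so that $\tilde A=-\chi u$ and $\tilde B=-\chi n(u+\chi v)$. Then

$$
f=\frac{\mathcal H}{\chi^2n}=\frac wnu^2-\chi buv+\chi\Big[w+\frac{4s(1-s)(1-2s)}n\Big]u^3+\cdots,\qquad
g=\frac1\chi\Big(\frac{d\,u^2}{pn^2}-f\Big).
$$

This confirms the values of $Q$ and $b$. At $R=Q=0$ we have $w=n/2$, so $a=1$ and (4) holds.

We need one bound on these coefficients. The equation for $b$ reads $6\delta+4\delta^2=10s-12s^2$, which gives $s\le\delta\le5s/3$. Thus $n=\frac12-s-\delta\le\frac12(1-s)(1-2s)$, and

$$
\gamma\ge\tfrac32n+24s\ge\tfrac34+12\delta,\qquad 0\le\delta<\tfrac14 . \tag{17}
$$

Every small family of patterns obeys the scaling of (10). To see this, put

$$
\epsilon'=\max(\epsilon,\ \sup|u|,\ \sup|v|^{1/2},\ |1-\kappa^2|)
$$

in the unscaled variables, and suppose $\epsilon'/\epsilon\to\infty$ along a subsequence. Scaling by $\epsilon'$ leads to (11) with $\mu=q=0$. Since $20\gamma>(2b-1)^2$, this forces $H=V=0$, and hence $|x_0|=1$. But then $W=0$ is a nondegenerate and locally unique solution, a contradiction.

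If the limit in (11) has $H=0$, the proof of Lemma 1 applies without the division by $H$. A single Bloch mode on the unit circle then has growth rate $\mu>0$. So only patterns of some type $(H,x)$ can avoid instability.

For rolls, $\mu=(\gamma+x^2)/\theta^2$. The pairs $(x,\theta)$ with $q\theta>0$ that satisfy (8) form a convex open set, on which $\mu$ is unbounded above. For given $x$, the supremum of $|\theta|$ is $\gamma-\delta^2-x^2-qbx$. Hence the infimum of $\mu$ is $\mu_R$, whether the inequalities (8) are strict or not. This proves (i).

For hexagons, $\mu=(h-\theta)/\theta^2$ with $h=5\gamma+(x-1)(x-2b)$. They are unstable unless $m_2\ge4(x^2-\delta^2)$, that is, unless

$$
\theta\ge\theta_*(x)=\gamma-\tfrac18-\delta-4\delta^2+2(x-x_1)^2,\qquad x_1=\tfrac34+\delta .
$$

By (17), $\theta_*>0$. Put $\nu=h-\theta_*=4\gamma+b+2\delta^2-x^2$. Since $(h-\theta)/\theta^2$ decreases on $0<\theta\le h$, hexagons are unstable when $\mu>\max\nu/\theta_*^2=\mu_H$. Evaluating at $x_1$ gives

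$$
\mu_H>4\gamma/(\gamma-\delta^2)^2\ge4\mu_R .
$$

We must still show that no other instability sets in first. Let $x$ maximize $\nu/\theta_*^2$. Comparison with $-x$ and with $x_1$ shows that $0\le x\le x_1$, where $\nu>4\gamma$ and $\theta_*\le\gamma+\frac32<\nu$. The critical point equation is

$$
x_1-x=x\theta_*/(4\nu).
$$

It gives $x_1-x\le1/5$, hence $\theta_*<\gamma$, and then $x\ge\frac{16}{17}x_1$.

Choose $\omega^2=(x-\delta)/(x+\delta)$. Since $x-\delta>1/2$, we have $1/b\le\omega\le1$. Using $1/b+b^2\le2b$ for $1\le b\le3/2$, we obtain

$$
1.96+5\delta\le c_0^2\le4,\qquad 3\le c_1\le c_2\le3b .
$$

Keep $x$ fixed and let $\theta$ run from $\theta_*$ to $h$. At $\theta=\theta_*$ we have $\Theta=\gamma+c_0^2/2>x^2+b$ and $\Gamma_2=0$. The function $c_0^2/2+(3b-c_0)^2$ decreases on $1.4\le c_0\le2$, so (17) gives

$$
\Gamma_1\ge9\gamma+3b-0.98-(1.6+6\delta)^2\ge6.21,
$$

$$
\Gamma_3\ge3\gamma+\tfrac32c_0^2+3b-9b^2\ge-0.81+13.5\delta-36\delta^2>-\tfrac89 .
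$$

At $\theta=h$ we have $\Theta=5\gamma+b+x^2$, and

$$
\Gamma_1\ge5\gamma+2b-1-(1.6+6\delta)^2>0,\qquad \Gamma_2=2\nu>0,\qquad \Gamma_3\ge15\gamma+6b-9b^2>0 .
$$

All these quantities are affine in $\theta$. So (9) holds at $\theta=\ell\theta_*+(1-\ell)h$ for every $0\le\ell<1$. These values cover $0\le\mu<\mu_H$, which proves (ii).

For (iii), average the steady form of (10) to get $\langle W\rangle=\epsilon\langle G_\epsilon(W)\rangle$. The first component yields

$$
\langle A\rangle/A_*=1-\tfrac12\chi Q^2H^2\langle S^2\rangle+o(Q^2),
$$

with $\langle S^2\rangle=2$ for rolls and $6$ for hexagons. In the range of (iii), rolls with small $x<0$ are stable and have $H^2$ arbitrarily close to $\mu/\gamma$. The hexagons just constructed have $x\le1$, so $\mu\ge5\gamma H^2-|H|$. If they had $3H^2\ge\mu/\gamma$, we would get $|H|\le1/(2\gamma)$ and $\mu\le3/(4\gamma)$, which is outside the range. Hence their mean is the larger, and Theorem 1 is proved.

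In conclusion, the bistability behind the hysteresis reported in [1] holds in the GM model on the whole plane, over the range (6) and with a jump of the mean activator of the reported sign. The unsaturated case shows how much the restriction to a lattice misses. There $p=8/9$, $d=1/9$, $a=b=1$ and $\gamma=3/4$. The classical theory, which sets $x=0$ and $X=0$ in (13), predicts bistability for $12/49<\mu<64/49$. The true range ends at

$$
\mu_H=\max_x\frac{4-x^2}{(2x^2-3x+7/4)^2}\approx8.86 .
$$

It begins at $\mu_R\approx0.91$ for $Q>0$ and at $\mu_R=4/3$ for $Q<0$. In the second case the two ranges do not overlap.

The results concern small, regular patterns. They do not cover the particular parameters simulated in [1]. There $\sigma_A=0$, so $p=1$, and (3) gives $Q>0$ on the whole threshold; a positive basal production is needed to reach a degenerate point. The ends of (6) are optimized over the wave number, so a pattern held at another wave number may lose stability earlier. We have not followed the dynamics after that loss, in which defects may take part.

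**References**

[1] J. Sienkiewicz and A. Bhattacharyay, arXiv:nlin/0403019 (2004).

[2] A. Gierer and H. Meinhardt, Kybernetik **12**, 30 (1972).

[3] F. H. Busse, J. Fluid Mech. **30**, 625 (1967); M. Golubitsky, J. W. Swift and E. Knobloch, Physica D **10**, 249 (1984).

[4] S. L. Judd and M. Silber, Physica D **136**, 45 (2000).

[5] Y. Song, R. Yang and G. Sun, Appl. Math. Model. **46**, 476 (2017).

[6] M. M. Sushchik and L. S. Tsimring, Physica D **74**, 90 (1994).

[7] B. Echebarria and C. Pérez-García, Europhys. Lett. **43**, 35 (1998).

[8] B. Peña and C. Pérez-García, Phys. Rev. E **64**, 056213 (2001).

[9] A. Mielke, Commun. Math. Phys. **189**, 829 (1997).

[10] G. Schneider, Commun. Math. Phys. **178**, 679 (1996); H. Uecker, Commun. Partial Differ. Equ. **24**, 2109 (1999).

[11] J. Yang, J. D. M. Rademacher and E. Siero, arXiv:1912.11294 and arXiv:2002.12579.

[12] D. Blanco, arXiv:2602.12491; J. B. van den Berg and D. Blanco, arXiv:2611.12826.

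[13] B. Melinand and L. M. Rodrigues, arXiv:2408.14869.
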